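# Completing partial line spreads, and embedding triple systems in projective planes of every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any k pairwise skew lines of PG(3,q) lie in a spread whenever q ≥ 2^{k²+6}. Combining this with generic projection, we show that every partial Steiner triple system embeds in a translation plane of order q² for every sufficiently large prime power q. This settles the Erdős–Evans–Welsh embedding problem for triple systems in every characteristic. The recent solution of that problem produces planes of characteristic 2. Both the exponent 2 and the block size 3 are best possible for such translation planes.

## 1. Introduction

A *partial plane* is a finite incidence structure in which two points lie on at most one line. An *embedding* is a map, injective on points and on lines, that preserves incidence and non-incidence.

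A *spread* of F_q^{2n} is a set of n-dimensional subspaces partitioning the nonzero vectors. Their cosets are the lines of an affine plane of order qⁿ [1]. We call this plane, and its projective completion, an *n-dimensional translation plane*. For n = 2, a spread is a partition of PG(3,q) into lines. A *partial spread* of PG(3,q) is a set of pairwise skew lines.

### Previous results

Hall [6] showed that every partial plane embeds in a possibly infinite projective plane. The Erdős–Evans–Welsh problem (see [5, 12]) asks for a finite one.

- Moorhouse and Williford [10] embedded every partial plane in a finite translation *net*, the geometry of a partial spread. To obtain a plane, one would have to complete the partial spread.
- In December 2026 the problem was solved in [12, Theorem 1.2]: every partial plane embeds in a plane over a finite semifield **of characteristic 2**.
- For planes of odd order, the results I know concern particular configurations. Examples are subplanes of order 2 and 3 in Hughes planes, due to Caliskan and Moorhouse [4].
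- Desarguesian planes contain few triple systems. Kühne, Szemberg and Tutaj-Gasińska [7] found that only 3 of the 84 Steiner triple systems of orders 7 to 15 are realizable over a field. Developing an idea of Limbos [9], they realized the point-line system of PG(k,2) in a plane by enlarging the field and projecting from a generic centre.

We use the projection idea of [7], but represent each triple by three points spanning an affine *plane*, and project to 4-space. Every triple system has such a representation. The main task is then to complete the resulting partial spread.

### New results

**Theorem 1.** Let q ≥ 2^{k²+6} be a prime power. Any k pairwise skew lines of PG(3,q) are contained in a spread.

Partial spreads need not be completable over their own field (see [3]). Theorem 1 shows that this obstruction always disappears under field extension: **every partial spread of PG(3,q) is contained in a spread of PG(3,q^r), for all sufficiently large r.**

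**Theorem 2.** Let S be a partial plane with v points and k lines, with at most three points on each line. For every prime power

q ≥ max{ 2^{k²+6}, (v+4k)² },

S embeds in a two-dimensional translation plane of order q².

In particular, every Steiner triple system embeds in a projective plane of order p² for all large primes p. Dually, every Steiner triple system is the intersection pattern of a line arrangement with only triple points in a plane of that order.

Theorem 2 follows from an exact criterion. A *2-representation* of a partial plane over a field F assigns distinct vectors x_P ∈ F^h to the points and distinct affine 2-flats x_L + W_L ⊂ F^h to the lines, for some h, so that:

- x_P ∈ x_L + W_L if and only if P lies on L;
- any two direction spaces W_L, W_{L′} are equal or meet only in 0.

**Theorem 3.** If a partial plane with v points and k lines has a 2-representation over F_q, and q ≥ max{2^{k²+6}, (v+k)²}, then it embeds in a two-dimensional affine translation plane of order q².

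Consequently, a partial plane embeds in some finite two-dimensional affine translation plane of characteristic p if and only if it has a 2-representation over the algebraic closure of F_p.

**Corollary 4.** Let q ≥ 2^{(n²+3)²+6} be a prime power. Every Latin square of order n is a subsquare of a member of a complete set of q² − 1 mutually orthogonal Latin squares of order q².

The last result shows that Theorem 2 is sharp.

**Theorem 5.** For each n ≥ 1 there is a partial plane, with at most n+2 points on each line, that embeds in no finite projective translation plane of dimension at most n.

Thus dimension two in Theorem 2 cannot be lowered (take n = 1), and in dimension two "three points" cannot be replaced by "four points" (take n = 2). Moorhouse and Williford [10] proved a non-embedding result of this kind for André nets of bounded dimension.

I do not prove that *all* partial planes embed in planes of odd order. By Theorem 5, a proof of that using translation planes would need unbounded dimension.

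## 2. Proof of Theorem 1

The case k ≤ 1 is trivial, so let k ≥ 2 and m = k(k−1)/2. Since k²(k−1)² ≤ 16·2^k for all k, the hypothesis gives

q ≥ 16 m² 4^m.  (1)

Put F = F_q and E = F_{q²}. For z ∈ E write z̄ = z^q, N(z) = z z̄ and T(z) = z + z̄.

Every F-linear map E → E is uniquely of the form x ↦ ax + b x̄. By Hilbert's Theorem 90, it is singular exactly when N(a) = N(b). Define

U(a,b) = { (x, ax + b x̄) : x ∈ E } ⊂ E².

Then

U(a,b) ∩ U(a′,b′) = 0 if and only if N(a−a′) ≠ N(b−b′).  (2)

Regard the given lines as pairwise complementary 2-dimensional subspaces U₁, …, U_k of F⁴. We shall find a regular spread in which they determine disjoint reguli, and reverse those reguli. Regulus reversal is classical [2]. The issue is to achieve disjointness for arbitrary prescribed lines.

### 2.1. Choosing coordinates

**Lemma 6.** There is an F-linear isomorphism F⁴ ≅ E² under which U_i = U(a_i,b_i), where

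1. the a_i are distinct;
2. the m differences b_j − b_i (i < j) are nonzero and pairwise non-proportional over F.

*Proof.* We use twice that a nonzero polynomial of total degree less than q does not vanish at all F-points.

PG(3,q) has (q²+1)(q²+q+1) lines, and at most (q+1)(q²+q+1) of them meet a given line. Since k < q, some line is skew to all the U_i. In suitable coordinates, therefore, U_i is the graph of a matrix P_i ∈ M₂(F), and P_i − P_j is invertible for i ≠ j.

*Step 1.* Suppose Z ∈ M₂(F) makes all P_i − Z invertible. The coordinate change (x,y) ↦ (y − Zx, x) turns U_i into the graph of M_i = (P_i − Z)⁻¹. The difference M_i − M_j is a nonzero scalar multiple of

H_{ij}(Z) = adj(P_i − Z) (P_j − P_i) adj(P_j − Z),

whose entries have degree at most 2 in Z. We claim that Z can be chosen so that the m differences are pairwise non-proportional.

Take distinct pairs {i,j} and {r,s}, named so that i ∉ {r,s}. Fix a rank-one matrix Y. For l ≠ i, the polynomial det(P_l − P_i + tY) has degree at most 1 in t and is nonzero at t = 0. As q > k, some t ≠ 0 makes all these determinants nonzero.

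At Z = P_i − tY, the matrix H_{ij} has rank one and H_{rs} is invertible, so they are linearly independent. Hence some 2×2 minor of the 2×4 array of their entries is a nonzero polynomial in Z, of degree at most 4.

Multiply one such minor for each two pairs, and all the det(P_i − Z). The product has degree at most 2m² + 2k < q. This proves the claim.

*Step 2.* Identify F² with E. Write a(H) and b(H) for the two coefficients of H ∈ End_F(E). For invertible G, the change (x,y) ↦ (x,Gy) replaces M_i by GM_i.

Let R be one of the differences M_j − M_i. It is invertible, so N(a(GR)) and N(b(GR)) are nonzero quadratic polynomials in the entries of G.

Let R′ be another difference. Then S = R⁻¹R′ is not an F-scalar. Write S(x) = sx + s′x̄, and choose G ∈ End_F(E) with GR(x) = αx + x̄. Then

b(GR) = 1,  b(GR′) = αs′ + s̄.

Either s′ ≠ 0 or s ∉ F, so some α gives αs′ + s̄ ∉ F. Therefore the determinant over F of the two vectors b(GR), b(GR′) is a nonzero quadratic polynomial in G.

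The product of det G and all these polynomials has degree at most m² + 3m + 2 < q. Any G at which it is nonzero gives the required coordinates. ∎

### 2.2. Reversing reguli

For c ∈ E put

r_i = N(c − b_i),  C_i = { w ∈ E : N(w − a_i) = r_i }.

**Lemma 7.** If C₁, …, C_k are pairwise disjoint, then U₁, …, U_k lie in a spread.

*Proof.* Take the following subspaces:

- {0} × E;
- U(w,c) for each w outside C₁ ∪ … ∪ C_k;
- U(a_i,b) for each i and each b with N(b − c) = r_i.

The list includes every U_i.

Let (x,y) have x ≠ 0. It lies in U(w,c) for exactly one w ∈ E. For each i it lies in U(a_i,b) for exactly one b ∈ E, and then (b − c)x̄ = (w − a_i)x. So N(b − c) = r_i if and only if w ∈ C_i. Since the C_i are disjoint, (x,y) lies in exactly one listed subspace. A nonzero vector with x = 0 lies only in {0} × E. ∎

For a pair e = (i,j) with i < j, put

d = N(a_j − a_i),  δ = b_j − b_i,  Δ = d − N(δ),  u = c − b_i.

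We add a subscript e when necessary. By Lemma 6 and (2), the constants d, δ and Δ are nonzero. Define

ℓ_e(c) = d + r_i − r_j = Δ + T(u δ̄),

f_{e,c}(X) = dX² − ℓ_e(c) X + N(u).

**Lemma 8.** If f_{e,c} has two distinct roots in F, then C_i ∩ C_j = ∅.

*Proof.* Suppose w ∈ C_i ∩ C_j, and put z = (w − a_i)/(a_j − a_i). Then N(z) = r_i/d and N(z − 1) = r_j/d, so T(z) = ℓ_e(c)/d. Hence f_{e,c} = d(X − z)(X − z̄). If its roots lie in F, they coincide. ∎

It remains to find c for which all m quadratics have two distinct roots in F.

### 2.3. Splitting the quadratics simultaneously

We use two standard forms of Weil's bound.

**(W1)** Let q be odd and let χ be the quadratic character. If g ∈ F[t] is squarefree of degree s ≥ 1, then |Σ_{t∈F} χ(g(t))| ≤ (s−1)√q [8, Theorem 5.41].

**(W2)** Let q be even and let tr be the trace from F to F₂. If g ∈ F(t) has exactly s ≥ 1 poles, all simple and F-rational, then

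|Σ (−1)^{tr g(t)}| ≤ 2(s−1)√q,

where t runs over the non-poles in P¹(F). This is the Hasse–Weil bound for the curve Y² + Y = g(t), which has genus s − 1 [13, §3.7 and §5.2].

**Lemma 9.** There are c₀, β ∈ E and a set B ⊂ F with |B| ≤ 2m having the following property. For t ∈ F∖B, put ε_e(t) = 1 if f_{e,c₀+tβ} has two distinct roots in F, and ε_e(t) = −1 otherwise. Then every nonempty set J of pairs satisfies

| Σ_{t∈F∖B} Π_{e∈J} ε_e(t) | ≤ 4m√q.  (3)

*Proof.* Regard E as an affine plane over F.

**Odd q.** The discriminant of f_{e,c} is

D_e(c) = (Δ + T(u δ̄))² − 4d N(u).

After homogenizing, the form Δz + T(u δ̄) and the two coordinates of u are independent linear forms, because Δ ≠ 0. So D_e = 0 is a smooth projective conic.

These m conics are distinct. To see this, put ξ = c − (b_i + b_j)/2. Expanding gives

D_e = δ̄² ξ² + (2N(δ) − 4d) ξ ξ̄ + δ² ξ̄² + dΔ.

Here ξ and ξ̄ are independent coordinates after extending scalars to E. The quadratic part has discriminant 16dΔ ≠ 0. Thus D_e has a unique critical point, and its value there is dΔ.

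Suppose D_e = λD_{e′}, and use primes for the data of e′. Comparing critical values gives dΔ = λd′Δ′. Comparing discriminants gives dΔ = λ²d′Δ′. So λ = 1, and then δ² = δ′². Lemma 6 forces e = e′.

At most 2m of the q+1 rational points at infinity lie on the conics. Choose a direction β avoiding them. Among the q lines with direction β, at most two are tangent to any one conic. At most four pass through a common point, over the algebraic closure, of any two given conics. This excludes at most 2m + 2m(m−1) = 2m² < q lines.

Let c₀ + Fβ be a remaining line. The polynomials D_e(c₀ + tβ) are quadratic in t, and their product is squarefree. Let B be its set of roots in F. Outside B we have ε_e(t) = χ(D_e(c₀ + tβ)). By (W1), the left side of (3) is at most (2m−1)√q + 2m ≤ 4m√q.

**Even q.** Now f_{e,c} has two distinct roots in F exactly when

ℓ_e(c) ≠ 0 and tr( d N(u) / ℓ_e(c)² ) = 0.

The line Λ_e = {ℓ_e = 0} has direction Fδ_e, since T(δδ̄) = 0. By Lemma 6 these m lines are pairwise non-parallel. Choose β outside all the Fδ_e, so that λ = T(βδ̄) ≠ 0 for every e.

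A line c₀ + Fβ meets Λ_e in one point c₀ + t_eβ. Let u_e be the value of u there. For c = c₀ + tβ and s = t − t_e, we have

ℓ_e(c) = λs,  N(u) = N(u_e) + s T(u_e β̄) + s² N(β).

Since tr(y²) = tr(y), for t ≠ t_e this gives

tr( d N(u)/ℓ_e(c)² ) = tr( A_e/(t − t_e) + dN(β)/λ² ),

where

A_e = √(d N(u_e))/λ + d T(u_e β̄)/λ².

The coefficient A_e vanishes exactly when

λ² N(u_e) + d T(u_e β̄)² = 0.  (4)

As we run through the q lines with direction β, the point u_e runs once through u⁰ + zδ (z ∈ F), where T(u⁰δ̄) = Δ. The left side of (4) is a polynomial in z of degree at most 2. Its coefficient of z is λ²Δ ≠ 0. So A_e = 0 for at most two of these lines.

At most m(m−1)/2 further lines pass through an intersection point of two of the Λ_e. Since 2m + m(m−1)/2 < q, we may choose c₀ so that all A_e are nonzero and all t_e are distinct.

Let B be the set of the t_e. Outside B, the product of the ε_e(t) over e ∈ J equals a constant sign times (−1)^{tr g(t)}, where g = Σ_{e∈J} A_e/(t − t_e). By (W2), the left side of (3) is at most 2(m−1)√q + m + 1 ≤ 4m√q. ∎

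Let ν be the number of t ∈ F∖B with ε_e(t) = 1 for every e. Expanding the product and using (3) and (1), we obtain

2^m ν = Σ_{t∈F∖B} Π_e (1 + ε_e(t)) ≥ q − 2m − (2^m − 1)·4m√q > q − 2^{m+2} m√q ≥ 0.

So such a t exists. Lemmas 8 and 7, applied to c = c₀ + tβ, prove Theorem 1. ∎

## 3. Generic projection

### Proof of Theorem 3

We may assume v + k ≥ 2. Take a 2-representation in F^h, where F = F_q. Associate a subspace of dimension at most 4 to each pair of elements of the partial plane:

| Pair | Subspace |
|---|---|
| points P, Q | ⟨x_P − x_Q⟩ |
| point P, line L | W_L + ⟨x_P − x_L⟩ |
| lines L, L′ with W_L = W_{L′} | W_L + ⟨x_L − x_{L′}⟩ |
| lines L, L′ with W_L ≠ W_{L′} | W_L ⊕ W_{L′} |

A uniformly random linear map π: F^h → F⁴ fails to be injective on a given such subspace with probability at most (1 + q + q² + q³)/q⁴ < 2/q. There are fewer than (v+k)²/2 ≤ q/2 pairs. So some π is injective on all these subspaces.

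The image under π is then a 2-representation in F⁴. Its distinct direction spaces form a partial spread with at most k members. By Theorem 1 they lie in a spread. The flats π(x_L + W_L) are lines of the corresponding affine plane, which gives the embedding.

For the second assertion, an embedding in a two-dimensional affine translation plane is itself a 2-representation. Conversely, a 2-representation over the algebraic closure of F_p is defined over a finite field. It remains a 2-representation over every extension of that field, and the first assertion applies to all sufficiently large extensions. ∎

### Proof of Theorem 2

Add new points, each on just one line, until every line has exactly three points. There are now at most v + 3k points. Assign to them the standard basis vectors of a vector space over F_q. Assign to each line the affine span of its three points. This flat contains no other basis vector.

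The direction space W_L consists of the vectors supported on L with coordinate sum zero. A nonzero such vector has at least two nonzero coordinates. Distinct lines share at most one point, so W_L ∩ W_{L′} = 0. This is a 2-representation, and Theorem 3 applies. ∎

### Proof of Corollary 4

Choose pairwise non-proportional vectors z₁, …, z_n ∈ F_q². In F_q² ⊕ F_q² ⊕ F_q², take as points the origin O and

R_i = (z_i, 0, 0),  K_j = (0, z_j, 0),  S_l = (0, 0, z_l).

As flats take the three summands G₁, G₂, G₃, together with the affine span of R_i, K_j, S_l whenever cell (i,j) of the square contains the symbol l.

The flat of such a cell is {(αz_i, βz_j, γz_l) : α + β + γ = 1}. It contains none of the other chosen points. A nonzero vector in its direction space has at least two nonzero components, and these determine the cell. So all the direction spaces meet pairwise in 0.

This is a 2-representation with 3n + 1 points and n² + 3 lines. By Theorem 3, the structure embeds in a projective plane of order q².

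Index rows by G₁∖{O} and columns by G₂∖{O} in that plane. Each of the other q² − 1 lines G through O defines a Latin square, whose entry in row R and column K is the point RK ∩ G. This is the standard complete set of mutually orthogonal Latin squares of the plane. The square defined by G₃ contains the given one. ∎

## 4. Proof of Theorem 5

We use the following theorem of Rónyai, Babai and Ganapathy [11]. Over any field, M polynomials of degree at most D in r variables have at most binom(MD + r, r) zero patterns. A zero pattern is the set of those polynomials that vanish at a given point.

Put s = n + 2. Call a partial plane *flat over a field K* if its points can be mapped to K^{2n} so that, for every line L, the images of the points of L span an affine flat of dimension at most n that contains the image of no point outside L. A partial plane embedded in an affine translation plane of dimension at most n and characteristic p is flat over the algebraic closure of F_p.

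**Step 1: one field.** Fix K. Let v be large and put k = ⌊v^{3/2}⌋. Implied constants depend only on n.

Count the sequences (L₁, …, L_k) of s-subsets of {1, …, v} that pairwise share at most one point. When the sets are chosen one at a time, only O(kv^{s−2}) = o(v^s) choices are excluded at each step. So there are at least

( v^{n+2} / (2·s!) )^k  (5)

such sequences.

The affine dependencies among x₁, …, x_v ∈ K^{2n} are determined by the zero pattern of the minors of the matrix with columns (1, x_i). These minors are v^{O(1)} polynomials of bounded degree in 2nv variables. They therefore have at most v^{O(v)} zero patterns.

Suppose a sequence is flat by a map with a given pattern. Each L_i is determined by n + 1 of its points that span its flat, since L_i is the set of all points mapped into that flat. Hence at most v^{O(v)} · v^{(n+1)k} sequences are flat over K. For large v this is smaller than (5). So there is a partial plane S_K, with s points on each line, that is not flat over K.

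**Step 2: all characteristics.** Flatness of a fixed partial plane is a first-order property of the field. By the Lefschetz principle, S_ℂ is not flat over the algebraic closure of F_p for all but finitely many p. Let S be the disjoint union of S_ℂ and the examples from Step 1 for these finitely many exceptional fields. Then S embeds in no finite affine translation plane of dimension at most n.

**Step 3: the line at infinity.** Take s + 1 disjoint copies of S. Add a two-point line through every pair of points not yet joined, and call the result S′.

Suppose S′ embeds in a finite projective translation plane of dimension at most n. A line of the plane through two points of S′ is a line of S′, so it contains at most s points of S′. In particular, the line at infinity contains at most s points of S′. One of the s + 1 copies of S therefore lies in the affine plane, contradicting Step 2. ∎
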